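\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\rho}{\varrho}

\title[Quasi-critical fluctuations via Wick's formula]{Quasi-critical fluctuations for 2d directed polymers\\ via Wick's formula}
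\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caravenna, Cottini and Rossi that the averaged partition function of the 2d directed polymer has Edwards--Wilkinson fluctuations in the whole quasi-critical regime. The centred moments are expanded so that Wick's formula appears as an exact part of the sum, and the remainder is bounded by Hilbert's inequality. This also yields convergence of all moments. The only facts used about the random walk are the central limit theorem and the size of its transition probabilities.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=(S_n)_{n\ge0}$ be the simple random walk on $\Z^2$, with law $\P_z$ and expectation $\E_z$ when $S_0=z$. The disorder is an i.i.d.\ family $(\omega(n,x))_{n\in\N,\,x\in\Z^2}$, independent of $S$, such that
\begin{equation}\label{eq:omega}
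\bbE[\omega]=0,\qquad \bbE[\omega^2]=1,\qquad
\lambda(\beta):=\log\bbE[\rme^{\beta\omega}]<\infty\quad\text{for all }\beta>0 .
\end{equation}
The partition function of the directed polymer of length $N$ started at $z$ is
\[
Z_{N,\beta}^\omega(z):=\E_z\big[\rme^{H(S)}\big],\qquad
H(S):=\sum_{n=1}^N\big\{\beta\omega(n,S_n)-\lambda(\beta)\big\}.
\]
It has mean one. This paper concerns its average on the diffusive scale against a continuous, compactly supported function $\varphi\in C_c(\R^2)$:
\begin{equation}\label{eq:Zphi}
Z_{N,\beta}^\omega(\varphi):=\int_{\R^2}Z_{N,\beta}^\omega(\lfloor\sqrt N x\rfloor)\,\varphi(x)\,\dd x .
\end{equation}

\subsubsection*{Notation}
We set $[h]:=\{1,\dots,h\}$ and $q_n(x):=\P_0(S_n=x)$, and $a_N\ll b_N$ stands for $a_N/b_N\to0$. Constants $C$ may change from line to line. They may depend on $\varphi$ and on the order $h$ of the moment considered, but not on $N$.

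\subsection{The phase transition}
The local limit theorem \cite[Chapter~2]{LL10} gives
\begin{equation}\label{eq:rw}
\sup_{x\in\Z^2}q_n(x)\le\frac{C}{n+1}\quad(n\ge0),\qquad
R_N:=\sum_{n=1}^Nq_{2n}(0)\sim\frac{\log N}{\pi}.
\end{equation}
The behaviour of \eqref{eq:Zphi} is governed by the product of $R_N$ with
\[
\sigma_\beta^2:=\rme^{\lambda(2\beta)-2\lambda(\beta)}-1 .
\]
When $\sigma_{\beta_N}^2R_N=\hat\beta^2<1$ (the \emph{sub-critical regime}), the fluctuations are Gaussian and of order $1/\sqrt{\log N}$, see \cite{CSZ17,CC22}. In the \emph{critical window} they are of order one and not Gaussian. More precisely, by \cite{CSZ23} and in the normalisation of \cite{CCR25}, for each $\theta\in\R$ and for (say) Gaussian disorder,
\begin{equation}\label{eq:SHF}
\sigma_{\beta_N}^2R_N=1+\frac{\theta}{\log N}
\qquad\Longrightarrow\qquad
Z_{N,\beta_N}^\omega(\varphi)\xrightarrow[N\to\infty]{d}\mathscr Z^\theta(\varphi),
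\end{equation}
where $\mathscr Z^\theta$ is the Stochastic Heat Flow (SHF), which satisfies $\bbE[\mathscr Z^\theta(\varphi)]=\int\varphi$.

\subsection{Main result}
Between these two cases lies the \emph{quasi-critical regime}
\begin{equation}\label{eq:qc}
\sigma_{\beta_N}^2R_N=1-\frac{\theta_N}{\log N},\qquad 1\ll\theta_N\ll\log N,
\end{equation}
introduced by Caravenna, Cottini and Rossi \cite{CCR25}. The convergence in distribution below is their main theorem, under the same hypotheses. Our contribution is a new proof, which gives the convergence of moments as well.

\begin{theorem}[Quasi-critical Edwards--Wilkinson fluctuations]\label{th:main}
Assume \eqref{eq:omega} and \eqref{eq:qc}. For every $\varphi\in C_c(\R^2)$,
\[
\sqrt{\theta_N}\,\big\{Z_{N,\beta_N}^\omega(\varphi)-\bbE[Z_{N,\beta_N}^\omega(\varphi)]\big\}
\xrightarrow[N\to\infty]{}\cN(0,v_\varphi)
\]
in distribution and in the sense of all moments, where
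\begin{equation}\label{eq:v}
v_\varphi:=\int_{\R^2\times\R^2}\varphi(x)\,\varphi(x')
\bigg(\int_0^1\frac{1}{2t}\,\rme^{-\frac{|x-x'|^2}{2t}}\,\dd t\bigg)\dd x\,\dd x' .
\end{equation}
\end{theorem}

As observed in \cite{CCR25}, the result passes to the SHF. The convergence \eqref{eq:SHF} is needed only for this consequence.

\begin{theorem}[Fluctuations of the SHF]\label{th:SHF}
For every $\varphi\in C_c(\R^2)$, the random variable $\sqrt{|\theta|}\,\{\mathscr Z^\theta(\varphi)-\int\varphi\}$ converges in distribution to $\cN(0,v_\varphi)$ as $\theta\to-\infty$.
\end{theorem}

\subsection{Strategy of the proof and comparison with the literature}
The proof in \cite{CCR25}, which is the only earlier one we know, cuts the time interval into $M$ slabs, approximates the partition function by a sum of independent terms, and checks Lyapunov's condition. Hypercontractivity is not available, so most of the work goes into a fourth moment bound with the sharp dependence $M^{-2}$. That bound comes from the operator method of \cite{GQT21,CSZ23,LZ23}. It uses a Hardy--Littlewood--Sobolev type inequality on $(\Z^2)^h$, two families of exponential weights, Gaussian heat kernel bounds and a discrete maximal inequality. The operator method was developed further in \cite{CSZ25}, where centred moments are bounded by powers of the variance.

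We use none of these tools, and we do not approximate the partition function. Instead we apply the method of moments, on the basis of two observations.
\begin{itemize}
\item The $h$-th centred moment is a sum over sets of collisions among $h$ random walks. If the expansion is arranged so that \emph{collisions never exclude one another}, the terms in which the walks interact in disjoint pairs add up to \emph{exactly} the Gaussian moment with the same variance.
\item Each uninterrupted stretch of collisions within one group of walks costs a factor $C/\theta_N$. All other terms have more than $h/2$ stretches, apart from some that are smaller by a power of $N$. They therefore vanish after multiplication by $\theta_N^{h/2}$.
\end{itemize}
Since one spare factor $\theta_N^{-1/2}$ suffices, the constant $C$ is irrelevant and crude estimates can be used throughout.

Several ingredients are borrowed. Writing an interaction as a product of factors $1+f$ and expanding is Mayer's classical device. The grouping of collisions into stretches comes from \cite{CSZ19}, and is used in all the works on moments just mentioned. Removing the space variables by a supremum bound, so that only a kernel in consecutive time gaps survives, goes back to \cite{CSZ19} for $h=3$ and to Cosco and Zeitouni \cite{CZ23} for general $h$. See also \cite{CN25} in the quasi-critical regime and \cite{LX26} for the SHF. The last three papers seek sharp bounds for a point-like starting condition, which calls for a delicate iteration. For a diffusive average, Hilbert's inequality \cite[Chapter~IX]{HLP52} is enough. Finally, our variance computation is a condensed form of the one in \cite[Section~3]{CCR25}.

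What we add is the exact extraction of Wick's formula, together with a treatment of general disorder and multiple collisions that fits in the same estimate as pair collisions.

\subsection{Relevant context}
The number $v_\varphi$ is the variance of $v(1,\cdot)$ tested against $\varphi$, where $v$ solves the Edwards--Wilkinson equation $\partial_tv=\frac14\Delta v+\sqrt\pi\,\dot W$ with zero initial datum. This explains the name of Theorem~\ref{th:main}.

Our argument applies also to $\theta_N=(1-\hat\beta^2)\log N$ with $\hat\beta\in(0,1)$. The only change is that $\sigma_{\beta_N}^2\log N\to\pi\hat\beta^2$, so that the limiting variance is $\hat\beta^2v_\varphi$. It thus recovers the sub-critical theorem too. On the other hand, it does not replace the general moment bounds of \cite{CCR25}, which allow $\ell^p$ boundary conditions and have other uses.

\subsection{Organization of the paper}
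Section~\ref{sec:proof} derives the two theorems from Propositions~\ref{prop:var} and~\ref{prop:wick}. These are proved in Sections~\ref{sec:var} and~\ref{sec:mom}, respectively.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:SHF}}\label{sec:proof}

Assume \eqref{eq:omega} and \eqref{eq:qc}, fix $\varphi\in C_c(\R^2)$, and abbreviate $\beta=\beta_N$, $\sigma^2=\sigma_{\beta_N}^2$. Setting $\rho:=\sigma^2R_N$, we have $\rho\in(0,1)$ for large $N$, and by \eqref{eq:rw}
\begin{equation}\label{eq:rho}
\frac{\sigma^2}{1-\rho}=\frac{\sigma^2\log N}{\theta_N}\sim\frac{\pi}{\theta_N}.
\end{equation}
The centred partition function is the finite sum
\begin{equation}\label{eq:Y}
Y_N:=Z_{N,\beta}^\omega(\varphi)-\bbE[Z_{N,\beta}^\omega(\varphi)]
=\sum_{z\in\Z^2}\mu(z)\,\E_z\big[\rme^{H(S)}-1\big],
\end{equation}
where $\mu(z)$ is the integral of $\varphi$ over $\{x:\lfloor\sqrt Nx\rfloor=z\}$. Note that $|\mu(z)|\le\|\varphi\|_\infty/N$, and that $\mu$ is supported in a box of side $O(\sqrt N)$.

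\subsection{First step}
We identify the variance.

\begin{proposition}[Variance]\label{prop:var}
We have $\theta_N\,\bbE[Y_N^2]\to v_\varphi$ as $N\to\infty$.
\end{proposition}

\subsection{Second step}
Let $\mathfrak m_h$ be the number of partitions of $[h]$ into pairs. It equals the $h$-th moment of $\cN(0,1)$, and it is zero for odd $h$.

\begin{proposition}[Approximate Wick formula]\label{prop:wick}
For every integer $h\ge2$ there is $C<\infty$ such that, for all large $N$,
\[
\Big|\,\bbE[Y_N^h]-\mathfrak m_h\,\bbE[Y_N^2]^{h/2}\Big|\le\frac{C}{\theta_N^{\lfloor h/2\rfloor+1}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\bbE[Y_N]=0$ and $\lfloor h/2\rfloor+1>h/2$, the two propositions give
\[
\bbE\big[(\sqrt{\theta_N}\,Y_N)^h\big]\xrightarrow[N\to\infty]{}\mathfrak m_h\,v_\varphi^{h/2}
\qquad\text{for every }h\in\N .
\]
These are the moments of $\cN(0,v_\varphi)$. A Gaussian law is determined by its moments, so convergence in distribution follows \cite[Theorem~30.2]{Bil95}.
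\end{proof}

\subsection{Proof of Theorem~\ref{th:SHF}}
We repeat the diagonal argument of \cite{CCR25}. Let $0<\alpha_k\to\infty$ and let $f$ be bounded and continuous. By \eqref{eq:SHF} we can choose increasing integers $N_k\ge\rme^{k\alpha_k}$ such that, when $\theta_{N_k}:=\alpha_k$,
\[
\Big|\,\bbE\Big[f\Big(\sqrt{\alpha_k}\,\big\{\mathscr Z^{-\alpha_k}(\varphi)-{\textstyle\int}\varphi\big\}\Big)\Big]
-\bbE\big[f(\sqrt{\alpha_k}\,Y_{N_k})\big]\Big|\le\frac1k .
\]
Put $\theta_N:=\sqrt{\log N}$ for the other values of $N$. Then \eqref{eq:qc} holds, and by Theorem~\ref{th:main} the second expectation converges to $\bbE[f(\cN(0,v_\varphi))]$. \qed

\section{Second moment: proof of Proposition~\ref{prop:var}}\label{sec:var}

For two paths $S,S'$ we have $\bbE[\rme^{H(S)+H(S')}]=\prod_{n=1}^N(1+\sigma^2\ind_{\{S_n=S_n'\}})$. We expand the product and apply the Markov property to $S-S'$, whose increment over $d$ steps has law $q_{2d}$. Calling $n$ the first time selected in the expansion, we get
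\[
\bbE[Y_N^2]=\sigma^2\sum_{n=1}^Nc(n)\,U(N-n),
\]
where, with the term $k=0$ equal to one,
\[
c(n):=\sum_{z,z'}\mu(z)\,\mu(z')\,q_{2n}(z'-z),\qquad
U(m):=\sum_{k\ge0}\ \sum_{\substack{d_1,\dots,d_k\in[N]\\ d_1+\dots+d_k\le m}}\ \prod_{l=1}^k\sigma^2q_{2d_l}(0).
\]
Since $\theta_N=(1-\rho)\log N$, this can be written as
\begin{equation}\label{eq:varint}
\theta_N\,\bbE[Y_N^2]=\sigma^2\log N\int_0^1
\big\{N\,c(\lceil Nt\rceil)\big\}\,\big\{(1-\rho)\,U(N-\lceil Nt\rceil)\big\}\,\dd t .
\end{equation}
We show that both factors in braces are bounded and converge for each $t\in(0,1)$.

The first factor is
\[
N\,c(\lceil Nt\rceil)=\int_{\R^2}\varphi(x)\,
\E_0\Big[N\mu\big(\lfloor\sqrt Nx\rfloor+S_{2\lceil Nt\rceil}\big)\Big]\dd x ,
\]
which is at most $\|\varphi\|_1\|\varphi\|_\infty$ in absolute value. By uniform continuity, $N\mu(z)-\varphi(z/\sqrt N)\to0$ uniformly in $z$. By the central limit theorem, $S_{2\lceil Nt\rceil}/\sqrt N$ converges in law to a centred Gaussian vector with covariance $tI$. Hence the first factor converges to
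\[
\int_{\R^2\times\R^2}\varphi(x)\,\varphi(x')\,\frac{1}{2\pi t}\,\rme^{-\frac{|x-x'|^2}{2t}}\,\dd x\,\dd x' .
\]

For the second factor, dropping the constraint $d_1+\dots+d_k\le m$ turns $U(m)$ into $\sum_k\rho^k=1/(1-\rho)$. The added terms satisfy $1\le(d_1+\dots+d_k)/m$, so for $m\ge1$, by \eqref{eq:rw} and \eqref{eq:rho},
\[
0\le1-(1-\rho)\,U(m)\le\frac{1-\rho}{m}\sum_{k\ge1}k\rho^{k-1}\,\sigma^2\sum_{d=1}^Nd\,q_{2d}(0)
\le\frac{CN}{m}\,\frac{\sigma^2}{1-\rho}\le\frac{CN}{m\,\theta_N}.
\]
Thus the second factor lies in $[0,1]$ and tends to one. Since $\sigma^2\log N\to\pi$, dominated convergence in \eqref{eq:varint} gives \eqref{eq:v}. \qed

\section{Higher moments: proof of Proposition~\ref{prop:wick}}\label{sec:mom}

Fix $h\ge2$ and consider independent walks $S^1,\dots,S^h$. We denote by $\P_\mu$ their joint ``law'' when each has initial distribution $\mu$, that is, the $h$-fold product of the signed measure $\sum_z\mu(z)\P_z$.

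\subsection{Moment expansion}
A \emph{collision} is a pair $(n,A)$, with \emph{time} $n\in[N]$ and \emph{label} $A\subseteq[h]$, $|A|\ge2$. It \emph{occurs} if the points $S_n^i$, $i\in A$, are all equal. No condition is placed on the other walks. A \emph{diagram} $\Gamma$ is an arbitrary set of collisions, and $\cC_\Gamma$ is the event that they all occur. We call $\Gamma$ \emph{full} if the union of its labels is $[h]$.

\begin{lemma}[Moment expansion]\label{lem:exp}
There are numbers $w_2,\dots,w_h$, depending on $\beta$, with $w_2=\sigma^2$ and with $|w_k|\le\sigma^2$ for large $N$, such that
\begin{equation}\label{eq:exp}
\bbE[Y_N^h]=\sum_{\Gamma\text{ full}}w(\Gamma)\,\P_\mu(\cC_\Gamma),
\qquad w(\Gamma):=\prod_{(n,A)\in\Gamma}w_{|A|}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\kappa_2,\dots,\kappa_h$ recursively by
\begin{equation}\label{eq:kappa}
\lambda(m\beta)-m\lambda(\beta)=\sum_{k=2}^m\binom mk\kappa_k,\qquad m=2,\dots,h,
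\end{equation}
and put $w_k:=\rme^{\kappa_k}-1$. In particular $w_2=\sigma^2$. As $\sigma_\beta^2$ is strictly increasing in $\beta\ge0$, we have $\beta=\beta_N\to0$. Moreover $\lambda(\beta)=\frac12\beta^2+o(\beta^2)$ as $\beta\downarrow0$, by \eqref{eq:omega} and dominated convergence, since $|\rme^{\beta\omega}-1-\beta\omega|\le\beta^2\omega^2(1+\rme^\omega)$ for $0\le\beta\le1$. The left side of \eqref{eq:kappa} is therefore $\binom m2\beta^2+o(\beta^2)$. It follows that $\kappa_2\sim\beta^2$ and, by induction, $\kappa_k=o(\beta^2)$ for $k\ge3$. This proves the bound on $w_k$.

Now fix the paths and a set $I\subseteq[h]$. A space-time point visited by exactly $m$ of the walks in $I$ contributes the factor $\rme^{\lambda(m\beta)-m\lambda(\beta)}$ to $\bbE[\prod_{i\in I}\rme^{H(S^i)}]$. These $m$ walks have $\binom mk$ subsets of size $k$, so by \eqref{eq:kappa}
\[
\bbE\bigg[\prod_{i\in I}\rme^{H(S^i)}\bigg]
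=\prod_{n=1}^N\ \prod_{A\subseteq I,\ |A|\ge2}\big(1+w_{|A|}\ind_{\{(n,A)\text{ occurs}\}}\big)
=\sum_{\Gamma:\text{ all labels}\,\subseteq I}w(\Gamma)\,\ind_{\cC_\Gamma}.
\]
Multiply by $(-1)^{h-|I|}$ and sum over $I$. The left side becomes $\bbE[\prod_{i=1}^h(\rme^{H(S^i)}-1)]$. On the right side only full diagrams survive, by inclusion--exclusion. Integrating with respect to $\P_\mu$ and recalling \eqref{eq:Y}, we obtain \eqref{eq:exp}.
\end{proof}

Call $\Gamma$ a \emph{Wick diagram} if its distinct labels form a partition of $[h]$ into pairs. Once the partition is fixed, such a diagram is a free choice of one non-empty set of times for each pair. Both $w(\Gamma)$ and $\P_\mu(\cC_\Gamma)$ factorise over the pairs. By the case $h=2$ of \eqref{eq:exp}, each pair contributes $\bbE[Y_N^2]$. Hence
\begin{equation}\label{eq:wick}
\sum_{\Gamma\text{ Wick}}w(\Gamma)\,\P_\mu(\cC_\Gamma)=\mathfrak m_h\,\bbE[Y_N^2]^{h/2}.
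\end{equation}
It remains to bound the contribution of the other full diagrams.

\subsection{The probability of a diagram}
List the collisions of a non-empty diagram $\Gamma$ in order of time, breaking ties by a fixed ordering of the labels. Cut the list into \emph{stretches}, that is, maximal blocks of consecutive collisions with the same label. Let $r$ be the number of stretches. Let $A_j$ be the label of the $j$-th stretch and $a_j\le b_j$ its first and last times, so that $A_j\ne A_{j-1}$ and $a_j\ge b_{j-1}$. Define the \emph{gaps}
\[
u_1:=a_1,\qquad u_j:=1+a_j-b_{j-1}\quad(2\le j\le r).
\]
The differences between consecutive times within one stretch are its \emph{internal increments}. Gaps and internal increments belong to $[N]$. Together with $A_1,\dots,A_r$, they determine $\Gamma$.

A walk $i\in A_j$ is \emph{new} in stretch $j$ if $i\notin A_1\cup\dots\cup A_{j-1}$. Its \emph{age} in stretch $j$ is defined to be $N$ if it is new, and $1+a_j-b_l$ otherwise, where $l<j$ is the last index with $i\in A_l$. All ages in stretch $j$ are at least $u_j$. We set
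\[
t_j:=\text{the largest age in stretch }j,\qquad
s_j:=\begin{cases}1&\text{if }|A_j|=2,\\ u_j&\text{if }|A_j|\ge3.\end{cases}
\]

\begin{lemma}[Probability of a diagram]\label{lem:prob}
For every diagram $\Gamma$ with $r\ge1$ stretches,
\[
|\P_\mu(\cC_\Gamma)|\le C^r\,\prod_{j=1}^r\frac{1}{t_js_j}\ \prod_dq_{2d}(0),
\]
where $d$ runs over the internal increments of all stretches, with multiplicity.
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform law on a box of side of order $\sqrt N$ containing the support of $\mu$. Then $|\mu|\le C\nu$ and $\nu\le C/N$, so it suffices to bound the genuine probability $\P_\nu(\cC_\Gamma)$. We do this by the chain rule, bounding the probability of each collision $(n,A)$ given that those before it in the list occur.

Condition on the whole paths of the walks outside $A$. For each $i\in A$, condition also on the path of $S^i$ up to the time $m_i$ of the last earlier collision in the list whose label contains $i$. If there is no such collision, reveal nothing about $S^i$. This information decides whether the earlier collisions occur. Given it, the points $S_n^i$, $i\in A$, are independent. Their laws are $p_i=q_{n-m_i}(\cdot-S^i_{m_i})$, or $p_i=\nu*q_n$ if nothing was revealed. The conditional probability that $(n,A)$ occurs is thus
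\begin{equation}\label{eq:cond}
\sum_{x\in\Z^2}\ \prod_{i\in A}p_i(x).
\end{equation}

Suppose that $(n,A)$ is not the first collision of its stretch. The previous collision is then $(n-d,A)$, with $d$ an internal increment. When it occurs, \eqref{eq:cond} equals $\sum_xq_d(x)^{|A|}\le\sum_xq_d(x)^2=q_{2d}(0)$.

Suppose instead that $(n,A)$ is the first collision of stretch $j$. By \eqref{eq:rw} and $\nu\le C/N$, each $p_i$ is bounded by $C$ divided by the age of $i$. In \eqref{eq:cond}, bound the factor of an oldest walk by $C/t_j$. If $|A|\ge3$, bound a second factor by $C/u_j$. Keep one further factor, which sums to one over $x$, and bound any others by one. The result is at most $C/(t_js_j)$.
\end{proof}

We can now sum over the internal increments. A stretch with $k$ of them contains $k+1$ collisions, each of weight at most $\sigma^2$ in absolute value. By \eqref{eq:rho}, one stretch therefore contributes at most
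\[
\sum_{k\ge0}(\sigma^2)^{k+1}\bigg(\sum_{d=1}^Nq_{2d}(0)\bigg)^k=\frac{\sigma^2}{1-\rho}\le\frac{C}{\theta_N}.
\]
There are also at most $2^h$ choices for its label. Consequently, if $\cD$ is a family of diagrams with $r$ stretches and $F\ge0$ is a function such that $\prod_j(t_js_j)^{-1}\le F(u_1,\dots,u_r)$ on $\cD$, then
\begin{equation}\label{eq:master}
\sum_{\Gamma\in\cD}|w(\Gamma)\,\P_\mu(\cC_\Gamma)|
\le\bigg(\frac{C}{\theta_N}\bigg)^r\sum_{u_1,\dots,u_r\in[N]}F(u_1,\dots,u_r),
\end{equation}
with $C$ independent of $r$. We apply this twice.

\subsection{Terms $r>h/2$}
We claim that in every diagram
\begin{equation}\label{eq:key}
s_{j-1}\,t_j\ge\tfrac12(u_{j-1}+u_j),\qquad 2\le j\le r.
\end{equation}
If $|A_{j-1}|\ge3$, the left side is at least $u_{j-1}u_j$, which suffices since gaps are at least one. If $|A_{j-1}|=2$, then $A_j\ne A_{j-1}$ forces $A_j$ to contain a walk outside $A_{j-1}$. Either this walk is new and has age $N$, or $j\ge3$ and its age is at least
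\[
1+a_j-b_{j-2}\ge u_{j-1}+u_j-1.
\]
In both cases \eqref{eq:key} follows.

Since $t_1=N$ and $s_r\ge1$, inequality \eqref{eq:key} allows us to take
\[
F(u_1,\dots,u_r)=\frac1N\prod_{j=2}^r\frac{2}{u_{j-1}+u_j}.
\]
To sum this function we use the estimate behind Hilbert's inequality,
\[
\sum_{v\ge1}\frac{1}{u+v}\,\frac1{\sqrt v}\le\int_0^\infty\frac{\dd v}{(u+v)\sqrt v}=\frac{\pi}{\sqrt u}.
\]
Multiplying $F$ by $\sqrt{N/u_r}\ge1$ and summing over $u_r,u_{r-1},\dots,u_2$ in this order, we find
\[
\sum_{u_1,\dots,u_r\in[N]}F(u_1,\dots,u_r)\le\frac{(2\pi)^{r-1}}{\sqrt N}\sum_{u_1=1}^N\frac1{\sqrt{u_1}}\le(2\pi)^r .
\]
By \eqref{eq:master}, the diagrams with $r$ stretches contribute at most $(C/\theta_N)^r$ in absolute value. Since $\theta_N\to\infty$, the series over $r$ is geometric with ratio at most $\frac12$ for large $N$, and
\begin{equation}\label{eq:many}
\sum_{\Gamma:\ r>h/2}|w(\Gamma)\,\P_\mu(\cC_\Gamma)|\le\frac{C}{\theta_N^{\lfloor h/2\rfloor+1}} .
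\end{equation}

\subsection{Terms $r\le h/2$}
Let $\Gamma$ be a full diagram with $r\le h/2$ stretches which is not a Wick diagram. Then some stretch $l$ with $|A_l|\ge3$ contains a new walk. Otherwise every walk would first appear in a label of size two, so these labels would cover $[h]$. As there are at most $h/2$ labels in all, they would form a partition into pairs and leave room for no other label.

For this stretch $t_ls_l=Nu_l$, while $t_js_j\ge u_j$ for every $j$. We may thus take $F=(Nu_1\cdots u_r)^{-1}$ in \eqref{eq:master}, which gives
\begin{equation}\label{eq:few}
\sum_{\substack{\Gamma\text{ full, not Wick}\\ r\le h/2}}|w(\Gamma)\,\P_\mu(\cC_\Gamma)|
\le C\,\frac{(1+\log N)^{h/2}}{N}\le\frac{C}{\theta_N^{\lfloor h/2\rfloor+1}}
\end{equation}
for large $N$, because $1\le\theta_N\le\log N$.

Subtracting \eqref{eq:wick} from \eqref{eq:exp} and applying \eqref{eq:many} and \eqref{eq:few} proves Proposition~\ref{prop:wick}. \qed

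\end{document}
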